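\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\curve}{\mathcal C}
\newcommand{\vE}{\mathcal E}
\newcommand{\vA}{\mathcal A}

\title[Nodal intersections on the torus]{A short proof of the Bourgain--Rudnick bound for nodal intersections on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Nodal intersections}
Fix a smooth curve $\curve$ in $\TT^2=\R^2/2\pi\Z^2$ whose curvature never
vanishes. Given a real eigenfunction $F\not\equiv0$, with
$-\Delta F=\lambda^2F$, let $N_{F,\curve}$ count the points of $\curve$ where
$F=0$. Bourgain and Rudnick \cite{BR} conjectured that
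$N_{F,\curve}\gg\lambda$, and proved that
\begin{equation}\label{BR bound}
N_{F,\curve}\gg \lambda/B_\lambda^{5/2}.
\end{equation}
Here, with $\vE=\{\mu\in\Z^2:|\mu|=\lambda\}$,
\[
B_\lambda=\max_{|x|=\lambda}\#\{\mu\in\vE:|\mu-x|\le\sqrt\lambda\}.
\]
We give a short proof of \eqref{BR bound}, which also lowers the exponent.

\begin{theorem}\label{thm main}
For a smooth curve $\curve$ of nowhere vanishing curvature and all
$\lambda\geq\lambda_0(\curve)$,
\[
N_{F,\curve}\gg \lambda/B_\lambda^{2}.
\]
\end{theorem}

This contains \eqref{BR bound}, as $B_\lambda\ge1$. Together with the bound
$B_\lambda\ll\log\lambda$ of \cite[Lemma 2.1]{BR}, it gives
$N_{F,\curve}\gg\lambda/(\log\lambda)^2$.

Throughout, implied constants depend only on $\curve$, and $\lambda$ is large
in terms of $\curve$. (This is needed in \eqref{BR bound} too, since for small
$\lambda$ a short arc can miss the nodal set.) Passing to a piece of $\curve$,
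we take it to be a simple compact arc. We scale $F$ to have mean square $1$
on $\TT^2$.

\subsection{Reduction to $L^p$ restriction estimates}
We keep the plan of \cite{BR}, which rests on two estimates. The first,
proved there with exponent $5$, is established in \S\ref{sec zeros}.

\begin{theorem}\label{thm L1}
$N_{F,\curve}\gg\lambda\left(\int_\curve|F|\right)^4$.
\end{theorem}

The second is \cite[Theorem 1.3]{BR}, of which we give a new proof in
\S\ref{sec L4}.

\begin{theorem}\label{thm L4}
$\int_\curve F^4\ll B_\lambda$.
\end{theorem}

We also use the estimate $\int_\curve F^2\asymp1$ of \cite{BRCRAS}, reproved as
Corollary~\ref{cor L2}. By H\"older's inequality and Theorem~\ref{thm L4},
\[
1\ll\Big(\int_\curve F^2\Big)^3\le\Big(\int_\curve|F|\Big)^2\int_\curve F^4
\ll B_\lambda\Big(\int_\curve|F|\Big)^2 ,
\]
so Theorem~\ref{thm main} follows from Theorem~\ref{thm L1}.

The saving lies in the proofs of these two theorems. For the first, \cite{BR}
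uses a partition of unity, cuts each wave near its stationary point, and
integrates by parts. We use one moving average, whose mean square can be read
off directly. For the second, \cite{BR} sorts the midpoints of chords into
dyadic ranges, subdivides these again, and applies Schur's test in several
cases. We view each term of the fourth moment as an inscribed quadrilateral
and use symmetry to fix which side is shortest. The identity \eqref{identity}
then leaves only the sum $\sum_{1\le j\le Q}(jQ)^{-1/2}\le 2$.

The only results used without proof are van der Corput's lemma and the divisor
bound.

\subsection{Earlier work}
Detecting zeros by comparing $|\int_t^{t+h}f|$ with $\int_t^{t+h}|f|$ is the
method of Hardy and Littlewood \cite{HL}, developed for trigonometric
polynomials by Littlewood \cite{Lit}. A smoothed, discrete form of it is used
in \cite{BR}. Moving averages were applied to automorphic forms by Ki
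\cite{Ki} and by Kelmer, Kontorovich and Lutsko \cite{KKL}.

The identity \eqref{identity} is the analogue for the circle of the familiar
factorization $a^2-b^2+c^2-(a-b+c)^2=-2(a-b)(c-b)$. It quantifies the fact
that a parallelogram inscribed in a circle is a rectangle, which lies behind
the $L^4(\TT^2)$ bound of Cooke and Zygmund \cite{Zyg}. The material of
\S\ref{sec clusters}, \S\ref{sec osc} and \S\ref{sec bilinear} comes from
\cite{Jarnik,BRCRAS,BR}, and is included with proofs for completeness.

\section{Lattice points on the circle}

\subsection{Clusters}\label{sec clusters}
The divisor bound \cite[Theorem 338]{HW} says that
\begin{equation}\label{divisor}
\#\vE\ll_\epsilon\lambda^\epsilon\qquad\text{for every }\epsilon>0 .
\end{equation}
Put $\rho=\frac12\lambda^{1/3}$.

\begin{lemma}[Jarn\'ik]\label{lem Jarnik}
A closed disc of radius $\rho$ contains at most two points of $\vE$.
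\end{lemma}

\begin{proof}
Three points of $\vE$ span a lattice triangle of area at least $\frac12$ and
circumradius $\lambda$. The product of its sides is
$4\lambda\cdot\text{area}\geq2\lambda>(2\rho)^3$.
\end{proof}

In particular, each point of $\vE$ has at most one other within distance
$\rho$. So $\vE$ splits into \emph{clusters} of one or two points, with
distinct clusters more than $\rho$ apart.

\subsection{Inscribed quadrilaterals}
For $\xi\in\R^2$ write $k(\xi)=(1+|\xi|)^{-1/2}$.

\begin{lemma}\label{lem quad}
Let $\vA\subseteq\vE$ lie in an arc of angle $\pi/3$. For all
$\mu_1,\mu_2\in\vA$,
\[
\sum_{\substack{\mu_3\in\vA\\|\mu_3-\mu_2|\le|\mu_1-\mu_2|}}\
\sum_{\mu_4\in\vA}k(\mu_1-\mu_2+\mu_3-\mu_4)\ll B_\lambda .
\]
\end{lemma}

\begin{proof}
Fix $\mu_3$ in the outer sum, and put
\[
x=\mu_1-\mu_2+\mu_3,\qquad Q=\frac{|\mu_1-\mu_2|}{\sqrt\lambda},\qquad
j=\Big\lfloor\frac{|\mu_3-\mu_2|}{\sqrt\lambda}\Big\rfloor\le Q .
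\]
Since $|\mu_1|=|\mu_2|=|\mu_3|=\lambda$, expanding gives
\begin{equation}\label{identity}
|x|^2-\lambda^2=2\langle\mu_1-\mu_2,\mu_3-\mu_2\rangle .
\end{equation}
Each chord of the arc is parallel to one of its tangents, so the lines through
two chords make an angle at most $\pi/3$. The right side of \eqref{identity}
is therefore at least $|\mu_1-\mu_2||\mu_3-\mu_2|\ge jQ\lambda$ in absolute
value. As $|x|+\lambda\le4\lambda$, we obtain
\[
|x-\mu_4|\ge\big||x|-\lambda\big|\ge jQ/4\qquad\text{for all }\mu_4\in\vA .
\]
By Lemma~\ref{lem Jarnik}, all but at most two $\mu_4$ also satisfy
$|x-\mu_4|>\rho$. Hence the inner sum is
$\ll(1+jQ)^{-1/2}+\lambda^{-1/6}\#\vE$.

As a point moves away from $\mu_2$ along the arc at unit speed, its distance
from $\mu_2$ grows at rate at least $\cos(\pi/6)>\frac12$. So the $\mu_3$ with
a given $j$ lie in two arcs of length $2\sqrt\lambda$, and number at most
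$2B_\lambda$. By \eqref{divisor}, the double sum is
\[
\ll B_\lambda\Big(1+\sum_{1\le j\le Q}\frac1{\sqrt{jQ}}\Big)
+\frac{(\#\vE)^2}{\lambda^{1/6}}\ll B_\lambda . \qedhere
\]
\end{proof}

\section{Oscillatory integrals on the curve}\label{sec osc}

Parametrize a lift of $\curve$ by arc length, as $\gamma:[0,L]\to\R^2$, and
write $\gamma'=(\cos\theta,\sin\theta)$. The curvature hypothesis says that
$|\theta'|\asymp1$. With $e_\xi(t)=e^{i\langle\xi,\gamma(t)\rangle}$, the
restriction of $F$ to the curve is
\[
f(t):=F(\gamma(t))=\sum_{\mu\in\vE}a_\mu e_\mu(t),\qquad
\sum_{\mu\in\vE}|a_\mu|^2=1 .
\]
By Cauchy--Schwarz, $|f|\le\sum|a_\mu|\le\sqrt{\#\vE}$.

We use van der Corput's lemma in the following form
\cite[Ch.~VIII, \S1.2]{Stein}. Let $\phi$ be real and smooth on a compact
interval, and let $c>0$. Suppose that either $|\phi''|\ge c$ throughout, or
$\phi'$ is monotone and $|\phi'|\ge c$ throughout. Then for $r\ge1$ and
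$A\in C^1$, the integral of $Ae^{ir\phi}$ over the interval is
$O_c\big(r^{-1/2}(\|A\|_\infty+\|A'\|_1)\big)$.

\begin{lemma}\label{lem osc}
For a closed interval $I\subseteq[0,L]$, $A\in C^1(I)$ and $\xi\in\R^2$,
\[
\Big|\int_IAe_\xi\Big|\ll k(\xi)\,(\|A\|_\infty+\|A'\|_1).
\]
\end{lemma}

\begin{proof}
We may assume $\xi=r(\cos\alpha,\sin\alpha)$ with $r\ge1$. The phase
$\phi=\langle\xi/r,\gamma\rangle$ has $\phi'=\cos(\theta-\alpha)$ and
$\phi''=-\theta'\sin(\theta-\alpha)$. Cut $I$ at the $O(1)$ points where
$\theta-\alpha\in\frac\pi4\Z$. On each piece $\phi'$ is monotone, and either
$|\phi'|\gg1$ or $|\phi''|\gg1$, so van der Corput's lemma applies.
\end{proof}

\section{Mean squares on the curve}\label{sec bilinear}

\begin{lemma}\label{lem bilinear}
Let $I\subseteq[0,L]$ be a closed interval and $T\ge1$. Suppose that
$A_\mu\in C^1(I)$ satisfy $|A_\mu|\le1$ and $|A_\mu'|\ll T$. Put
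$H=\sum_{\mu\in\vE}a_\mu A_\mu e_\mu$, and let $H_P$ be the part of this sum
over a cluster $P$. Then
\[
\int_I|H|^2=\sum_P\int_I|H_P|^2+O(T\lambda^{-1/7})
\le2\max_\mu\int_I|A_\mu|^2+O(T\lambda^{-1/7}).
\]
\end{lemma}

\begin{proof}
If $\mu,\nu$ lie in different clusters, then
$\int_IA_\mu\overline{A_\nu}\,e_{\mu-\nu}\ll T\lambda^{-1/6}$ by
Lemma~\ref{lem osc}. By \eqref{divisor}, such pairs contribute
$\ll T\lambda^{-1/6}\#\vE\ll T\lambda^{-1/7}$ in all. For the inequality, use
$|H_P|^2\le2\sum_{\mu\in P}|a_\mu A_\mu|^2$.
\end{proof}

\begin{corollary}\label{cor L2}
$\int_0^Lf^2\asymp1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem bilinear} with $A_\mu=1$ and $T=1$. The upper bound is
immediate. For $0\ne v\in\Z^2$ we have $|\int_0^Le_v|<L$, because
$\langle v,\gamma\rangle$ is not constant. These integrals tend to $0$ as
$|v|\to\infty$ by Lemma~\ref{lem osc}, so they are all at most $L-\delta$ in
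modulus, for some $\delta=\delta(\curve)>0$. Expanding the square gives
$\int_0^L|H_P|^2\ge\delta\sum_{\mu\in P}|a_\mu|^2$ for each cluster. Hence
$\int_0^L f^2\ge\delta-O(\lambda^{-1/7})$.
\end{proof}

\section{Proof of Theorem~\ref{thm L1}}\label{sec zeros}

\subsection{A moving average}
Let $1\le T\le\lambda^{1/14}$ and $h=T/\lambda$, and set
\[
f_h(t)=\frac1h\int_t^{t+h}f(u)\,du,\qquad 0\le t\le L-h .
\]

\begin{lemma}\label{lem average}
$\int_0^{L-h}f_h^2\ll1/T$.
\end{lemma}

\begin{proof}
We have $f_h=\sum_\mu a_\mu A_\mu e_\mu$, where
\[
A_\mu(t)=\frac1h\int_0^he^{i\langle\mu,\gamma(t+s)-\gamma(t)\rangle}\,ds .
\]
Clearly $|A_\mu|\le1$. Also $|A_\mu'|\ll\lambda h=T$, since
$|\gamma'(t+s)-\gamma'(t)|\ll h$. Write $\mu=\lambda(\cos\alpha,\sin\alpha)$.
By Taylor's formula, and because $\lambda h^2\le1/T$,
\[
A_\mu(t)=\frac1h\int_0^he^{is\lambda\cos(\theta(t)-\alpha)}\,ds+O(\lambda h^2)
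\ll\frac1{1+T|\cos(\theta(t)-\alpha)|}.
\]
As $|\theta'|\asymp1$, the substitution $u=\theta(t)-\alpha$ gives
\[
\int_0^{L-h}|A_\mu|^2\ll\int_0^{2\pi}\frac{du}{(1+T|\cos u|)^2}\ll\frac1T .
\]
Now apply Lemma~\ref{lem bilinear}, noting that $T\lambda^{-1/7}\le1/T$.
\end{proof}

\subsection{Counting the zeros}
Put $m=\int_0^L|f|$ and $N=N_{F,\curve}$, which we may assume finite. Let $Z$
be the set of points of $[0,L]$ within distance $h$ of a zero of $f$ or of an
endpoint, and let $G=[0,L]\setminus Z$. Then $Z$ has measure at most
$2(N+1)h$. For $0\le t\le L-h$,
\[
\frac1h\int_{[t,t+h]\cap G}|f|\le|f_h(t)| .
\]
Indeed, if $[t,t+h]$ contains a zero then it misses $G$, and otherwise $f$ has
constant sign on it. Integrating in $t$ gives
$\int_G|f|\le\int_0^{L-h}|f_h|$, since $G\subseteq[h,L-h]$. By
Cauchy--Schwarz, Lemma~\ref{lem average} and Corollary~\ref{cor L2},
\begin{equation}\label{key}
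m\le\int_0^{L-h}|f_h|+\int_Z|f|
\le\frac C{\sqrt T}+C\sqrt{\frac{(N+1)T}\lambda}
\end{equation}
for a constant $C=C(\curve)$. As $m\ll1$ by Corollary~\ref{cor L2}, we may
also take $C\ge m$.

Choose $T=(2C/m)^2\geq1$. This is admissible for large $\lambda$, because
$1\ll\int_0^L f^2\le m\sqrt{\#\vE}$ gives $T\ll\#\vE$, and \eqref{divisor}
applies. Now $m=2C/\sqrt T$, so \eqref{key} says that $N+1\ge\lambda/T^2$.
Since $\lambda/T^2\ge\lambda^{6/7}\geq 2$, we get
$N\ge\lambda/(2T^2)\gg\lambda m^4$. \qed

\section{The fourth moment: Proof of Theorem~\ref{thm L4}}\label{sec L4}

Cut the circle into six arcs of angle $\pi/3$. By the triangle inequality in
$L^4$, it is enough to bound $\int_0^L|g|^4$ for
$g=\sum_{\mu\in\vA}a_\mu e_\mu$, where $\vA$ is the part of $\vE$ in one arc.
Expanding and using Lemma~\ref{lem osc},
\[
\int_0^L|g|^4\ll\sum_{\mu_1,\dots,\mu_4\in\vA}
|a_{\mu_1}a_{\mu_2}a_{\mu_3}a_{\mu_4}|\;k(\mu_1-\mu_2+\mu_3-\mu_4).
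\]
Regard $\mu_1\mu_2\mu_3\mu_4$ as a quadrilateral, possibly crossed or
degenerate, with sides $|\mu_i-\mu_{i+1}|$ (indices modulo $4$). The summand is
unchanged by cyclic shifts of the vertices. At the cost of a factor $4$, we
may therefore keep only the terms in which $|\mu_2-\mu_3|$ is a shortest side.
In these we use
\[
2|a_{\mu_1}a_{\mu_2}a_{\mu_3}a_{\mu_4}|
\le|a_{\mu_1}a_{\mu_2}|^2+|a_{\mu_3}a_{\mu_4}|^2 .
\]
The two terms on the right contribute equally: reversing the order of the
vertices exchanges them, while preserving both the value of $k$ and the
condition on $|\mu_2-\mu_3|$. Hence
\[
\int_0^L|g|^4\ll\sum_{\mu_1,\mu_2\in\vA}|a_{\mu_1}a_{\mu_2}|^2
\sum_{\substack{\mu_3\in\vA\\|\mu_3-\mu_2|\le|\mu_1-\mu_2|}}\
\sum_{\mu_4\in\vA}k(\mu_1-\mu_2+\mu_3-\mu_4),
\]
which is $O(B_\lambda)$ by Lemma~\ref{lem quad}, as $\sum|a_\mu|^2\le1$. This
proves Theorem~\ref{thm L4}, and with it Theorem~\ref{thm main}. \qed

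\end{document}
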